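\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Peaks and orderings of the face numbers of flag polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A simplicial polytope is flag if every clique of its graph spans a face. The face numbers of flag polytopes were once conjectured to form a real-rooted polynomial. Gal disproved this, and Faustini--Ferroni--Piazza recently showed that they need not be log-concave. We show that unimodality, the weakest of the three properties, fails as well, already in dimension $102$. In fact, although the face numbers of a flag $d$-polytope increase up to about $2d/3$ and decrease after $3d/4$, any $c(\eps)d$ of those with index between $(2/3+\eps)d$ and $(3/4-\eps)d$ can be put in any prescribed order when $d$ is large. It follows that the maximum number of peaks grows linearly with the dimension. The boundaries of our polytopes are order complexes, so the same results hold for barycentric subdivisions of regular CW spheres. The proof combines a counting formula for edge subdivisions, a two-term recurrence, and Tur\'an's inequality for sparse polynomials.
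\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Foreword}
The \emph{$f$-vector} of a $d$-dimensional polytope $P$ is the sequence $(f_0,\ldots,f_{d-1})$, where $f_k=f_k(P)$ counts the $k$-dimensional faces. It is \emph{unimodal} if it weakly increases and then weakly decreases. An old conjecture, usually attributed to Motzkin, asserted that this is always the case. Bj\"orner \cite{Bj81} and Lee (see \cite{BL}) found simplicial counterexamples, and $f$-vectors of simplicial polytopes can even have arbitrarily many peaks (see \cite{Bj81,Eck} and \cite[Section 8.6]{Zie}). The following part of the conjecture survives.

\begin{theorem}[Bj\"orner \cite{Bj94}]\label{thm:bjorner}
Every simplicial $d$-polytope with $d\geq 3$ satisfies
\[
f_0<f_1<\cdots<f_{\lfloor d/2\rfloor-1}\leq f_{\lfloor d/2\rfloor}
\qquad\text{and}\qquad
f_{\lfloor 3(d-1)/4\rfloor}>\cdots>f_{d-1}.
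\]
\end{theorem}

By a \emph{flag polytope} we mean a simplicial polytope in which every set of pairwise adjacent vertices spans a proper face. Cross-polytopes, barycentric subdivisions of polytopes, and the duals of permutahedra and associahedra are examples. Their face numbers are much more constrained than those of general simplicial polytopes. The \emph{real root conjecture} predicted that the \emph{$f$-polynomial}
\[
F_P(x):=1+f_0x+f_1x^2+\cdots+f_{d-1}x^d
\]
of a flag polytope, and more generally of a flag sphere, has only real zeros. This would make the $f$-vector log-concave, which in turn would make it unimodal. The first two of these three properties are known to fail.

\begin{theorem}[Gal \cite{Gal}]\label{thm:gal}
The $f$-polynomial of a flag $d$-polytope is real-rooted if $d\leq 5$. For every $d\geq 6$ there is a flag $d$-polytope for which it is not.
\end{theorem}

\begin{theorem}[{Faustini--Ferroni--Piazza \cite[Thm. 7.4]{FFP}}]\label{thm:ffp}
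There is a $140$-dimensional polytope whose barycentric subdivision has an $f$-polynomial that is not log-concave.
\end{theorem}

This leaves the question of whether the unimodality conjecture holds for flag polytopes. To our knowledge, no flag sphere with a non-unimodal $f$-vector was known.

The question can also be read in terms of graphs, since the faces of a flag complex are the independent sets of the complement of its graph. Let $s_k(G)$ count the independent sets of size $k$ in $G$. Alavi--Malde--Schwenk--Erd\H{o}s \cite{AMSE} showed that the nonzero numbers $s_1(G),s_2(G),\ldots$ can appear in any order. A graph is \emph{well-covered} if all its maximal independent sets have the same size $d$. For such graphs Michael--Traves \cite{MT} proved that $s_0\leq\cdots\leq s_{\lceil d/2\rceil}$, and their \emph{roller coaster conjecture} on the remaining terms is now a theorem.

\begin{theorem}[Cutler--Pebody \cite{CP}]\label{thm:cp}
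For every ordering $k_1,\ldots,k_n$ of the integers $\lceil d/2\rceil,\ldots,d$, there is a well-covered graph $G$ with independence number $d$ such that $s_{k_1}(G)<\cdots<s_{k_n}(G)$.
\end{theorem}

In this paper we disprove the unimodality conjecture for flag polytopes, locate the range of indices in which it fails, and prove a roller coaster theorem in that range.

\subsection{Prescribing the order of the face numbers}
For flag polytopes, a standard count improves the first half of Theorem~\ref{thm:bjorner}. Levit--Mandrescu \cite{LM} obtained the same threshold for $1$-well-covered graphs.

\begin{proposition}\label{prop:increase}
Every flag $d$-polytope satisfies $f_0<f_1<\cdots<f_{\lfloor 2(d-1)/3\rfloor}$.
\end{proposition}

Thus unimodality can only fail between $2d/3$ and $3d/4$, up to rounding. For $0<\eps<1/24$, put
\[
I(d,\eps):=\Big\{k\in\mathbb Z \;:\; \big(\tfrac23+\eps\big)d\leq k\leq\big(\tfrac34-\eps\big)d\Big\},
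\qquad
c(\eps):=\frac{\eps^2}{8\log(160/\eps)},
\]
where the logarithm is natural. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $0<\eps<1/24$, and let $d$ be sufficiently large in terms of $\eps$. For every sequence $k_1,\ldots,k_n$ of distinct elements of $I(d,\eps)$ with $n\leq c(\eps)d$, there is a flag $d$-polytope $P$ such that
\[
f_{k_1}(P)<f_{k_2}(P)<\cdots<f_{k_n}(P).
\]
Moreover, $P$ can be chosen so that its boundary is the order complex of a poset.
\end{theorem}

In particular, neither of the constants $2/3$ and $3/4$ can be improved for flag polytopes. Call an index $k$ a \emph{peak} if $f_{k-1}<f_k>f_{k+1}$. We obtain the order of growth of the number of peaks.

\begin{corollary}\label{cor:peaks}
For all sufficiently large $d$, the maximum number of peaks of the $f$-vector of a flag $d$-polytope lies between $10^{-5}d$ and $d/24+2$.
\end{corollary}

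We have not seen Theorem~\ref{thm:main}, or a linear lower bound on the number of peaks, even for general simplicial polytopes. The last sentence of the theorem also has consequences for posets and graphs.

\begin{corollary}\label{cor:posets}
Under the hypotheses of Theorem~\ref{thm:main}, the following objects exist.
\begin{enumerate}[label=(\roman*)]
\item A regular CW $(d-1)$-sphere whose barycentric subdivision satisfies $f_{k_1}<\cdots<f_{k_n}$. In particular, chain polynomials of Gorenstein* posets need not be unimodal.
\item A Gorenstein graph $G$ with independence number $d$ and $s_{k_1+1}(G)<\cdots<s_{k_n+1}(G)$.
\end{enumerate}
\end{corollary}

A single failure of unimodality needs a much smaller dimension than our proof of Theorem~\ref{thm:main} does.

\begin{theorem}\label{thm:102}
There is a flag polytope of dimension $102$, whose boundary is an order complex, with $f_{70}>f_{71}<f_{72}$.
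\end{theorem}

\subsection{A cone of \texorpdfstring{$f$}{f}-polynomials}
Throughout the paper, $d\geq 2$ and $m=\lfloor d/2\rfloor$. Define
\begin{equation}\label{eq:B}
B_i(x):=x^i(1+x)^i(1+2x)^{d-2i}\qquad (0\leq i\leq m).
\end{equation}
The Dehn--Sommerville relations say that the $f$-polynomial of a simplicial $d$-polytope has the form $\sum_i\gamma_iB_i(x)$, and Gal \cite{Gal} conjectured that all $\gamma_i$ are nonnegative in the flag case. Let $\mathcal C_d$ be the cone of nonnegative real combinations of $B_1,\ldots,B_m$. Our results rest on two facts about this cone. The first is that all of its elements are limits of rescaled $f$-polynomials.

\begin{theorem}\label{thm:cone}
For every $G\in\mathcal C_d$ there are flag $d$-polytopes $P_1,P_2,\ldots$, whose boundaries are order complexes, such that $F_{P_N}(x)/N\to G(x)$ coefficientwise as $N\to\infty$.
\end{theorem}

The second is that the cone contains polynomials that are exactly constant on a prescribed set of coefficients, and that can be perturbed there in every direction. For a finite set $K$ of nonnegative integers, write $\pi_K(G):=([x^{k+1}]G)_{k\in K}$, so that $\pi_K(F_P)=(f_k(P))_{k\in K}$.

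\begin{theorem}\label{thm:plateau}
Let $0<\eps<1/24$, and let $d$ be sufficiently large in terms of $\eps$. If $K\subseteq I(d,\eps)$ and $1\leq|K|\leq c(\eps)d$, then $(1,\ldots,1)$ is an interior point of $\pi_K(\mathcal C_d)\subseteq\mathbb R^K$.
\end{theorem}

Theorem~\ref{thm:cone} is in the spirit of Stanley's proof \cite{Sta} that the $cd$-index of Gorenstein* posets satisfies no linear inequalities beyond nonnegativity. Its proof uses edge subdivisions, as do Gal's counterexample and the work of Aisbett--Volodin \cite{AV}, in the form of the unzipping operation of Murai--Nevo \cite{MN}.

The coefficients of $B_i$ form a bell curve with width of order $\sqrt d$, centered at $2d/3+i/6$. Adding well separated bell curves is the classical way to destroy unimodality \cite{Bj81,Eck}, but there is only room for about $\sqrt d$ of them. Theorem~\ref{thm:plateau} is what takes us from $\sqrt d$ to $d$. Kashyap--Krishnapur \cite{KK} found the same quadratic gain for the number of modes of a mixture of Gaussians with bounded means.

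\subsection{Outline}
Section~\ref{sec:bg} collects what we need about flag complexes, subdivisions and posets, and proves Proposition~\ref{prop:increase}. We prove Theorem~\ref{thm:cone} in Section~\ref{sec:cone} and Theorem~\ref{thm:plateau} in Section~\ref{sec:plateau}. These two sections are independent of each other. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} and its corollaries, and Section~\ref{sec:remarks} lists problems that remain open. The computation behind Theorem~\ref{thm:102} is in the Appendix.

\section{Background and Notation}\label{sec:bg}

\subsection{Flag complexes}
For a finite simplicial complex $\Delta$ we write $F_\Delta(x):=\sum_{\sigma\in\Delta}x^{|\sigma|}$, where the sum includes the empty face. Thus $F_P=F_{\partial P}$ for a simplicial polytope $P$. The \emph{link} of a face $\sigma$ is $\lk(\sigma):=\{\tau\in\Delta : \tau\cap\sigma=\varnothing,\ \tau\cup\sigma\in\Delta\}$. The complex is \emph{flag} if every clique of its graph is a face.

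\begin{proof}[Proof of Proposition~\ref{prop:increase}]
Let $\sigma$ be a face with $k$ vertices, where $1\leq k\leq d-1$, and let $\tau$ be a facet containing it. For $v\in\tau\setminus\sigma$, the ridge $\tau\setminus\{v\}$ lies in exactly one other facet, say with additional vertex $v'$. The vertex $v'$ is adjacent to all of $\tau\setminus\{v\}$. It is not adjacent to $v$, since there is no clique of size $d+1$. Hence the vertices $v'$ are distinct, and $\lk(\sigma)$ has at least $2(d-k)$ vertices. Double counting gives $(k+1)f_k\geq 2(d-k)f_{k-1}$, so $f_k>f_{k-1}$ whenever $3k\leq 2d-2$.
\end{proof}

\subsection{Edge subdivisions}
Let $e=\{u,v\}$ be an edge of $\Delta$. To \emph{subdivide $e$ with $n$ points}, we replace $e$ by a path from $u$ to $v$ with $n$ new interior vertices. The faces of the new complex are the faces of $\Delta$ not containing $e$, together with the unions of a face of the path and a face of $\lk(e)$. This is a sequence of $n$ stellar subdivisions. A stellar subdivision of the boundary of a simplicial polytope is again the boundary of a simplicial polytope \cite{ES}.

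\subsection{Order complexes and unzipping}
The \emph{order complex} $\Delta(\Pi)$ of a finite poset $\Pi$ has the chains of $\Pi$ as its faces. It is always flag.

\begin{definition}
A poset $\Pi$ is \emph{$d$-admissible} if $\Delta(\Pi)$ is isomorphic to the boundary complex of a simplicial $d$-polytope.
\end{definition}

All maximal chains of a $d$-admissible poset have $d$ elements. So each element has a \emph{rank} in $\{1,\ldots,d\}$, and the cover relations $u\lessdot v$ are the comparable pairs of consecutive ranks.

\begin{example}\label{ex:ladder}
The \emph{ladder} $\Lambda_d$ has two elements of each rank $1,\ldots,d$, and any two elements of different ranks are comparable. Its order complex is the boundary of the $d$-dimensional cross-polytope. Thus $\Lambda_d$ is $d$-admissible and $F_{\Delta(\Lambda_d)}(x)=(1+2x)^d$. This formula also holds for the empty poset $\Lambda_0$.
\end{example}

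\begin{definition}[Murai--Nevo \cite{MN}]\label{def:unzip}
To \emph{unzip} a cover relation $u\lessdot v$ of $\Pi$, delete the single relation $u<v$ and add two elements $u',v'$ with the relations
\[
u<v',\quad u'<v',\quad u'<v,\qquad
w<u',v'\ \text{ for all } w<u,\qquad
u',v'<w\ \text{ for all } w>v.
\]
\end{definition}

\begin{lemma}[cf.\ \cite{MN}]\label{lem:unzip}
Let $\Pi'$ be obtained by unzipping $u\lessdot v$ in a $d$-admissible poset $\Pi$. Then $\Pi'$ is a $d$-admissible poset, and $\Delta(\Pi')$ arises from $\Delta(\Pi)$ by subdividing $\{u,v\}$ with two points. The elements of $\Pi$ keep their ranks, and $u'$, $v'$ have the ranks of $u$, $v$ respectively.
\end{lemma}

\begin{proof}
Deleting a cover relation preserves transitivity, and the added relations are closed under composition with the remaining ones and with each other. So $\Pi'$ is a poset.

Let $W=\{w : w<u\}\cup\{w : w>v\}$, computed in $\Pi$. Since $u\lessdot v$, the link of $\{u,v\}$ in $\Delta(\Pi)$ is $\Delta(W)$. In $\Pi'$, the comparabilities among $u,v',u',v$ form a path in this order, and the other elements comparable to $u'$, or to $v'$, are exactly those of $W$. This identifies $\Delta(\Pi')$ with the subdivision, so $\Pi'$ is $d$-admissible. The proposed ranks lie in $\{1,\ldots,d\}$ and increase strictly along chains, so they are the ranks in $\Pi'$.
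\end{proof}

After unzipping, $u\lessdot v'$ is a cover relation and can be unzipped in turn. Cover relations disjoint from $\{u,v\}$ are unaffected. We may therefore subdivide any set of pairwise disjoint cover relations, each with any even number of points, and remain among order complexes of $d$-admissible posets.

\subsection{The inequalities of Hoeffding and Tur\'an}
Suppose that $X$ is a constant plus a sum of at most $r$ independent $\{0,1\}$-valued random variables. Hoeffding's inequality \cite{Hoe} states that for $t\geq0$,
\begin{equation}\label{eq:hoeffding}
\PP(X\geq \EE X+t)\leq e^{-2t^2/r}
\qquad\text{and}\qquad
\PP(X\leq \EE X-t)\leq e^{-2t^2/r}.
\end{equation}

We also use the fact that a polynomial with few terms cannot be very small on an arc, whatever its degree. The Appendix includes a short proof of this version.

\begin{lemma}[Tur\'an \cite{Tur}]\label{lem:turan}
Let $Q(z)=\sum_{l=1}^n q_lz^{k_l}$, where $k_1,\ldots,k_n$ are distinct integers, and let $0<\eta\leq 1/2$. Then
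\[
\max_l|q_l|\leq\Big(\frac{40}{\eta}\Big)^{n}\max_{0\leq\theta\leq\eta}|Q(e^{\ii\theta})|.
\]
\end{lemma}

\section{A subdivision proof of Theorem~\ref{thm:cone}}\label{sec:cone}

We begin by counting the faces created when several edges are subdivided. The case of one edge and one point is the formula used by Gal \cite{Gal}.

\begin{lemma}[Subdivision Formula]\label{lem:subdivide}
Let $E$ be a set of pairwise disjoint edges of $\Delta$, and let $\Delta'$ be obtained by subdividing each $e\in E$ with $n_e$ points. For $J\subseteq E$, let $\sigma_J$ be the union of the edges in $J$. Then
\begin{equation}\label{eq:subdivide}
F_{\Delta'}(x)=\sum_{J\subseteq E,\ \sigma_J\in\Delta}\Big(\prod_{e\in J}n_e\Big)\,x^{|J|}(1+x)^{|J|}\,F_{\lk(\sigma_J)}(x),
\end{equation}
where the links are taken in $\Delta$.
\end{lemma}

\begin{proof}
The relative interior of each face of $\Delta'$ lies in the relative interior of a unique face $\sigma$ of $\Delta$. Let $E_\sigma=\{e\in E : e\subseteq\sigma\}$. The faces of $\Delta'$ belonging to $\sigma$ are obtained by replacing each $e\in E_\sigma$ with one of the $n_e$ interior vertices or one of the $n_e+1$ edges of its path. Since $n_ex+(n_e+1)x^2=x^2+n_ex(1+x)$, we get
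\[
F_{\Delta'}(x)=\sum_{\sigma\in\Delta}x^{|\sigma|-2|E_\sigma|}\prod_{e\in E_\sigma}\big(x^2+n_ex(1+x)\big)
=\sum_{\sigma\in\Delta}\ \sum_{J\subseteq E_\sigma}x^{|\sigma\setminus\sigma_J|}\prod_{e\in J}n_ex(1+x).
\]
Exchanging the two sums gives \eqref{eq:subdivide}.
\end{proof}

\begin{example}
In $\Delta(\Lambda_4)$, take two disjoint edges of one facet and subdivide each with $n$ points. The result is the join of two $(n+4)$-gons, and \eqref{eq:subdivide} gives its $f$-polynomial as $B_0+2nB_1+n^2B_2$. For large $n$, the last term dominates.
\end{example}

To produce all of $B_1,\ldots,B_m$ at once, with independent weights, we need $m$ places to subdivide that do not interact.

\begin{lemma}[Separated Chains]\label{lem:chains}
There is a $d$-admissible poset $\Pi$ with chains $C_1,\ldots,C_m$ such that:
\begin{enumerate}[label=(\roman*)]
\item $C_i=\{y^i_1\lessdot y^i_2\lessdot\cdots\lessdot y^i_{2i}\}$, where $y^i_r$ has rank $r$;
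\item for $i\neq j$, the chains $C_i$ and $C_j$ are disjoint, and no element of $C_i$ is comparable to an element of $C_j$;
\item the link of $C_i$ in $\Delta(\Pi)$ has $f$-polynomial $(1+2x)^{d-2i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\Lambda_d$, and call its elements of rank at least $3$ \emph{old}. For $r\geq2$, let $L_r$ be the set of old elements of rank greater than $r$. We will never change a relation between two old elements, so $L_r$ remains a copy of $\Lambda_{d-r}$.

Unzip cover relations between ranks $1$ and $2$ until the elements of these two ranks are the vertices and sides of a polygon with at least $2m+1$ sides. All of these elements lie below all old elements. Choose $m$ pairwise disjoint sides $y^1_2,\ldots,y^m_2$, and an endpoint $y^i_1$ of each side $y^i_2$. This gives $m$ chains with two elements each.

We lengthen these chains one element at a time. At each stage, let $D_i$ be the set of elements less than or equal to the current top of the $i$th chain. The following conditions hold at the start, and we will maintain them.
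\begin{enumerate}[label=(\alph*)]
\item The set of elements strictly above an old element of rank $r$ is $L_r$.
\item If the top of a chain has rank $r$, then the set of elements strictly above it is $L_r$.
\item The sets $D_1,\ldots,D_m$ are pairwise disjoint and contain no old elements.
\end{enumerate}

Suppose that the $i$th chain has top $u=y^i_r$ with $r<2i$. As $3\leq r+1\leq d$, there is an old element $v$ of rank $r+1$, and $u\lessdot v$ by (b). Unzip this relation and set $y^i_{r+1}:=v'$. Among the existing elements, only those of $D_i$ see a change in the set of elements above them. By (c), condition (a) is therefore preserved, and so is (b) for the other chains. The elements above $v'$ are those above $v$, which form $L_{r+1}$ by (a). Hence (b) holds for the $i$th chain. Finally, $D_i$ gains exactly $u'$ and $v'$, while the other sets $D_j$ are unchanged, so (c) holds.

We stop when the $i$th chain has $2i$ elements for every $i$, which is (i). If $a\in C_i$ and $b\in C_j$ satisfy $a\leq b$, then $a\in D_i\cap D_j$, so $i=j$. This proves (ii). Since $C_i$ meets each of the ranks $1,\ldots,2i$, its link is the order complex of the set of elements above its top. By (b) this set is $L_{2i}\cong\Lambda_{d-2i}$, and (iii) follows from Example~\ref{ex:ladder}.
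\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Write $G=\sum_{i=1}^ma_iB_i$ with $a_i\geq0$, and take $\Pi$ and $C_1,\ldots,C_m$ from Lemma~\ref{lem:chains}. Split $C_i$ into the $i$ cover relations
\[
E_i:=\big\{\{y^i_1,y^i_2\},\ \{y^i_3,y^i_4\},\ \ldots,\ \{y^i_{2i-1},y^i_{2i}\}\big\}.
\]
For a positive integer $N$, let $n_i$ be the largest even integer not exceeding $(a_iN)^{1/i}$. Subdivide every edge of $E_i$ with $n_i$ points, for all $i$. By Lemma~\ref{lem:unzip} and the paragraph following it, the result is an order complex and is the boundary of a flag $d$-polytope $P_N$.

We apply \eqref{eq:subdivide} with $E=E_1\cup\cdots\cup E_m$. By Lemma~\ref{lem:chains}~(ii), the set $\sigma_J$ is a face only if $J$ lies inside a single $E_i$. By (iii), the term $J=E_i$ equals $n_i^{\,i}B_i(x)$, and $n_i^{\,i}/N\to a_i$. A term with $J\subsetneq E_i$ is a fixed polynomial multiplied by $n_i^{|J|}=O(N^{(i-1)/i})$. Since $\Pi$ does not depend on $N$, we conclude that $F_{P_N}/N\to\sum_ia_iB_i$.
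\end{proof}

\section{Equal coefficients in the cone \texorpdfstring{$\mathcal C_d$}{Cd}}\label{sec:plateau}

Write $b_i(k):=[x^k]B_i(x)$. For $z=e^{\ii\theta}$ with $|\theta|\leq1$ and for $k\in\mathbb Z$, define
\begin{equation}\label{eq:S}
S_k(z):=\sum_{i=1}^m\frac{b_i(k)z^k}{B_i(z)}.
\end{equation}
We show that for small $\theta$ this sum is almost independent of $k$ in the range that interests us. Theorem~\ref{thm:plateau} then follows by convex duality.

\subsection{A recurrence for \texorpdfstring{$S_k(z)$}{Sk(z)}}
For $1\leq i\leq m+1$, let
\[
A_i(x):=x^i(1+x)^i(1+2x)^{d+2-2i}.
\]
For a polynomial $A$, let $A^{\leq k}$ and $A^{>k}$ be the sums of its terms of degree at most $k$ and greater than $k$, respectively. Put
\[
R_k(z):=\frac{A_1^{>k}(z)}{A_1(z)}+\frac{A_{m+1}^{\leq k}(z)}{A_{m+1}(z)}.
\]

\begin{lemma}\label{lem:recurrence}
For every integer $k$,
\begin{equation}\label{eq:recurrence}
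S_k(z)+\frac{z}{1+z}\,S_{k-1}(z)=(1+2z)^2\big(1-R_k(z)\big).
\end{equation}
\end{lemma}

\begin{proof}
For $1\leq i\leq m$ we have $A_i=(1+2x)^2B_i$ and $A_{i+1}=x(1+x)B_i$. Using $(1+2x)^2=1+4x(1+x)$, we find
\[
\frac{A_i(x)}{A_i(z)}-\frac{A_{i+1}(x)}{A_{i+1}(z)}
=\frac{B_i(x)}{B_i(z)}\left(\frac{(1+2x)^2}{(1+2z)^2}-\frac{x(1+x)}{z(1+z)}\right)
=\frac{B_i(x)}{B_i(z)}\cdot\frac{(z-x)(1+z+x)}{z(1+z)(1+2z)^2}.
\]
The left-hand side telescopes when summed over $i$. Substituting $x=zy$ gives
\[
(1-y)\Big(1+\frac{z}{1+z}\,y\Big)\sum_kS_k(z)y^k
=(1+2z)^2\left(\frac{A_1(zy)}{A_1(z)}-\frac{A_{m+1}(zy)}{A_{m+1}(z)}\right).
\]
Divide by $1-y$ as a power series in $y$ and compare coefficients of $y^k$. The right-hand side contributes $(1+2z)^2\big(A_1^{\leq k}(z)/A_1(z)-A_{m+1}^{\leq k}(z)/A_{m+1}(z)\big)$, which is the right-hand side of \eqref{eq:recurrence}.
\end{proof}

\subsection{An estimate for \texorpdfstring{$S_k(z)$}{Sk(z)}}
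For the rest of this section, fix $0<\eps<1/24$ and set
\[
\eta:=\eps/4,\qquad \delta:=\eps^2/32,\qquad \kappa(z):=(1+z)(1+2z).
\]

\begin{lemma}\label{lem:modulus}
If $z=e^{\ii\theta}$ with $|\theta|\leq\eta$, and $A$ is one of the polynomials $A_i$ or $B_i$, then $|A(z)|\geq e^{-\delta d}A(1)$.
\end{lemma}

\begin{proof}
We have $|1+z|/2=\cos(\theta/2)$ and $|1+2z|^2/9=1-\frac89\sin^2(\theta/2)\geq\cos^2(\theta/2)$. Also $\cos(\theta/2)\geq e^{-\theta^2/4}$. The polynomial $A$ is a power of $x$ times at most $d+1\leq2d$ factors of the form $1+x$ or $1+2x$. Hence $|A(z)|/A(1)\geq e^{-\eta^2d/2}=e^{-\delta d}$.
\end{proof}

\begin{lemma}\label{lem:estimate}
Suppose that $\eps d\geq6$ and $k-1\in I(d,\eps)$. Then for $z=e^{\ii\theta}$ with $|\theta|\leq\eta$,
\[
|S_k(z)-\kappa(z)|\leq108\,e^{-7\delta d}.
\]
\end{lemma}

\begin{proof}
Let $\rho=z/(1+z)$. Then $|\rho|\leq2/3$ and $(1+\rho)\kappa(z)=(1+2z)^2$. So \eqref{eq:recurrence} can be written as
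\[
S_l(z)-\kappa(z)=-\rho\big(S_{l-1}(z)-\kappa(z)\big)-(1+2z)^2R_l(z)\qquad(l\in\mathbb Z).
\]
Since $S_l(z)=0$ for $l<0$, iterating this identity yields
\begin{equation}\label{eq:iterate}
|S_k(z)-\kappa(z)|\leq9\sum_{j\geq0}(2/3)^j\,|R_{k-j}(z)|.
\end{equation}

Let $X$ and $Y$ be random variables with probability generating functions $A_1(x)/A_1(1)$ and $A_{m+1}(x)/A_{m+1}(1)$. Each is a constant plus a sum of at most $2d$ independent $\{0,1\}$-valued variables, and
\[
\EE X=\frac{2d}{3}+\frac32,\qquad \EE Y\geq\frac{3(m+1)}{2}\geq\frac{3d}{4}.
\]
As $|z|=1$, Lemma~\ref{lem:modulus} gives
\begin{equation}\label{eq:R}
|R_l(z)|\leq e^{\delta d}\big(\PP(X>l)+\PP(Y\leq l)\big)\qquad(l\in\mathbb Z).
\end{equation}

First let $0\leq j\leq\eps d/4$ and $l=k-j$. Then
\[
l-\EE X\geq\frac{3\eps d}{4}-\frac32\geq\frac{\eps d}{2}
\qquad\text{and}\qquad
\EE Y-l\geq\eps d-1\geq\frac{\eps d}{2}.
\]
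By \eqref{eq:hoeffding}, both probabilities in \eqref{eq:R} are at most $e^{-\eps^2d/4}=e^{-8\delta d}$. These values of $j$ therefore contribute at most $6e^{-7\delta d}$ to the sum in \eqref{eq:iterate}.

For $j>\eps d/4$ we use only $|R_{k-j}(z)|\leq2e^{\delta d}$. These values of $j$ contribute at most $6e^{\delta d}(2/3)^{\eps d/4}$, which is at most $6e^{-7\delta d}$ because $\eps\leq\log(3/2)$. Adding the two contributions in \eqref{eq:iterate} proves the lemma.
\end{proof}

\subsection{The duality argument}

\begin{proof}[Proof of Theorem~\ref{thm:plateau}]
Let $n=|K|$, assume $\eps d\geq6$, and suppose that $(1,\ldots,1)$ is not an interior point of the convex cone $\pi_K(\mathcal C_d)$. By the separating hyperplane theorem there is a vector $\nu\in\mathbb R^K$, which we scale so that $\max_k|\nu_k|=1$, with
\begin{equation}\label{eq:separate}
\sum_{k\in K}\nu_k\leq0
\qquad\text{and}\qquad
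\beta_i:=\sum_{k\in K}\nu_k\,b_i(k+1)\geq0\quad(1\leq i\leq m).
\end{equation}
Let $Q(z):=\sum_{k\in K}\nu_kz^{-k-1}$. By the definition \eqref{eq:S},
\[
\sum_{i=1}^m\frac{\beta_i}{B_i(z)}=\sum_{k\in K}\nu_kz^{-k-1}S_{k+1}(z).
\]
Since $n\leq d$, Lemma~\ref{lem:estimate} shows that for $z=e^{\ii\theta}$ with $|\theta|\leq\eta$,
\begin{equation}\label{eq:compare}
\Big|\sum_{i=1}^m\frac{\beta_i}{B_i(z)}-\kappa(z)Q(z)\Big|\leq\omega,
\qquad\text{where }\ \omega:=108\,d\,e^{-7\delta d}.
\end{equation}

At $z=1$ we have $\kappa(1)Q(1)\leq0$ by \eqref{eq:separate}, so $\sum_i\beta_i/B_i(1)\leq\omega$. Because the $\beta_i$ are nonnegative, Lemma~\ref{lem:modulus} extends this bound to the whole arc:
\[
\Big|\sum_{i=1}^m\frac{\beta_i}{B_i(z)}\Big|\leq e^{\delta d}\sum_{i=1}^m\frac{\beta_i}{B_i(1)}\leq e^{\delta d}\omega.
\]
Using \eqref{eq:compare} again, together with $|\kappa(z)|\geq1$, we obtain $|Q(z)|\leq2e^{\delta d}\omega=216\,d\,e^{-6\delta d}$ on the arc.

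The Laurent polynomial $Q$ has at most $n$ terms. The hypothesis $n\leq c(\eps)d$ says that $(40/\eta)^n=(160/\eps)^n\leq e^{4\delta d}$. Lemma~\ref{lem:turan} now gives
\[
1=\max_k|\nu_k|\leq216\,d\,e^{-2\delta d}.
\]
This is false once $d$ is large in terms of $\eps$.
\end{proof}

\section{Orderings and peaks of \texorpdfstring{$f$}{f}-vectors}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=\{k_1,\ldots,k_n\}$. By Theorem~\ref{thm:plateau}, for small $t>0$ there is a polynomial $G\in\mathcal C_d$ with
\[
[x^{k_j+1}]G=1+jt\qquad(1\leq j\leq n).
\]
The polytopes $P_N$ of Theorem~\ref{thm:cone} satisfy $f_{k_j}(P_N)/N\to1+jt$. Thus $P_N$ has the required properties for all large $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:peaks}]
By Proposition~\ref{prop:increase} and Theorem~\ref{thm:bjorner}, every peak lies between $\lfloor2(d-1)/3\rfloor$ and $\lfloor3(d-1)/4\rfloor$. This range has at most $d/12+2$ elements, and no two peaks are consecutive. The upper bound follows.

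For the lower bound take $\eps=1/25$, so that $2.4\cdot10^{-5}<c(\eps)<2.5\cdot10^{-5}$. The interval defining $I(d,\eps)$ has length $d/300$, so for large $d$ it contains $n=\lfloor c(\eps)d\rfloor$ consecutive integers. List the even ones first and then the odd ones, and apply Theorem~\ref{thm:main}. Every odd index in the interior of this block is a peak. There are at least $(n-3)/2$ such indices, which exceeds $10^{-5}d$ for large $d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:posets}]
Let $P$ be given by Theorem~\ref{thm:main}, with $\partial P\cong\Delta(\Pi)$. For $v\in\Pi$, the order complex of $\{w : w<v\}$ is the link of a saturated chain from $v$ to a maximal element. Links in the boundary of a simplicial polytope are spheres. By Bj\"orner's characterization \cite{Bj84}, a finite poset in which all these order complexes are spheres is the face poset of a regular CW complex, whose barycentric subdivision is $\Delta(\Pi)$. Since $\Delta(\Pi)$ is a sphere, $\Pi$ is the proper part of a Gorenstein* poset. This proves (i).

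For (ii), let $G$ be the complement of the graph of $P$. Since $P$ is flag, the independence complex of $G$ is the sphere $\partial P$. Hence $G$ is Gorenstein, and $s_{k+1}(G)=f_k(P)$ for all $k$.
\end{proof}

\begin{remark}
The differences produced by Theorem~\ref{thm:main} may be very small compared with the face numbers themselves. Deep valleys also occur. Take $G=B_1/B_1(1)+B_m/B_m(1)$. Its two summands are probability generating functions with means $2d/3+O(1)$ and $3d/4+O(1)$. By \eqref{eq:hoeffding}, the coefficient of $G$ in degree $\lfloor17d/24\rfloor$ is exponentially small in $d$, while for large $d$ there is a coefficient of size at least $1/(2d+2)$ on each side of it. By Theorem~\ref{thm:cone}, a face number of a flag polytope can be exponentially smaller than both an earlier one and a later one.
\end{remark}

\section{Final remarks}\label{sec:remarks}

Our results determine, up to $o(d)$, the range in which the $f$-vector of a flag polytope can fail to be unimodal, and they determine the maximum number of peaks up to a constant factor. The following questions are not settled here.

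\subsection{Barycentric subdivisions of convex polytopes}
Brenti--Welker \cite{BW} asked whether the barycentric subdivision of the boundary of a convex polytope has a real-rooted $f$-polynomial, and Theorem~\ref{thm:ffp} shows that it need not. Corollary~\ref{cor:posets} does not decide unimodality for this smaller class. The order complexes of our posets are boundaries of polytopes, but the posets themselves are in general far from being face lattices of polytopes.

\subsection{The least dimension}
The $f$-vector of every simplicial polytope of dimension at most $19$ is unimodal \cite{Eck}. With Theorem~\ref{thm:102}, this places the least dimension of a non-unimodal flag polytope between $20$ and $102$. Gal's conjecture, which holds for order complexes by Karu's theorem \cite{Karu}, would reduce the search for a better lower bound to a finite computation with the cone spanned by $B_0,\ldots,B_m$.

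\subsection{The number of peaks}
We have not tried to optimize $c(\eps)$. Does the maximum number of peaks of a flag $d$-polytope, divided by $d$, converge, and if so to what? Many peaks were also found recently, by a different construction, for the numbers of flats of a matroid \cite{DLLW}.

\section*{Appendix}

This appendix contains the two computations postponed from the main text.

\begin{proof}[Proof of Lemma~\ref{lem:turan}]
The $q_l$ are Fourier coefficients of $Q$, so it is enough to bound $|Q(e^{\ii\varphi})|$ for $0\leq\varphi\leq2\pi$. Let $M=\lceil2\pi n/\eta\rceil$, so that $n\leq M\leq7n/\eta$. Put $\psi=\varphi/M\leq\eta/n$ and $w_l=e^{\ii k_l\psi}$.

By Newton's interpolation formula, the remainder of $y^M$ modulo $(y-w_1)\cdots(y-w_n)$ is
\[
r(y)=\sum_{s=0}^{n-1}h_{M-s}(w_1,\ldots,w_{s+1})\,(y-w_1)\cdots(y-w_s)=:\sum_{j=0}^{n-1}r_jy^j,
\]
where $h_{M-s}$ is the complete homogeneous symmetric polynomial. This identity is polynomial in the $w_l$, so it holds even if some of them coincide. In $s+1$ variables $h_{M-s}$ has $\binom Ms$ monomials, and $|w_l|=1$. Therefore
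\[
\sum_j|r_j|\leq\sum_{s=0}^{n-1}\binom Ms2^s\leq\Big(\frac{2eM}{n}\Big)^n\leq\Big(\frac{40}{\eta}\Big)^n.
\]
Since $w_l^M=r(w_l)$ for each $l$, we have
\[
Q(e^{\ii\varphi})=\sum_lq_lw_l^M=\sum_{j=0}^{n-1}r_j\,Q(e^{\ii j\psi}).
\]
All the angles $j\psi$ lie in $[0,\eta]$, which proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:102}]
From $4B_1=(1+2x)^d-(1+2x)^{d-2}$ we get
\[
b_1(k)=2^{k-2}\binom dk\frac{k(2d-k-1)}{d(d-1)},
\qquad
\frac{b_1(k+1)}{b_1(k)}=\frac{2(d-k)(2d-k-2)}{k(2d-k-1)}.
\]
Now let $d=102$. Then $m=51$ and $b_{51}(k)=\binom{51}{k-51}$, so
\[
\frac{b_1(71)}{b_1(72)}=\frac{4686}{4061},\qquad
\frac{b_1(73)}{b_1(72)}=\frac{325}{393},\qquad
\frac{b_{51}(71)}{b_{51}(72)}=\frac{21}{31},\qquad
\frac{b_{51}(73)}{b_{51}(72)}=\frac{15}{11}.
\]
Consider
\[
G(x)=\sum_kg_kx^k:=\frac{B_1(x)}{b_1(72)}+\frac{10}{21}\cdot\frac{B_{51}(x)}{b_{51}(72)}\ \in\ \mathcal C_{102}.
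\]
Its coefficients satisfy
\begin{align*}
g_{71}-g_{72}&=\frac{625}{4061}-\frac{10}{21}\cdot\frac{10}{31}=\frac{25}{85281}>0,\\
g_{73}-g_{72}&=-\frac{68}{393}+\frac{10}{21}\cdot\frac{4}{11}=\frac{4}{30261}>0.
\end{align*}
The polytopes $P_N$ of Theorem~\ref{thm:cone} have $f_{k-1}(P_N)/N\to g_k$. Hence $f_{70}(P_N)>f_{71}(P_N)<f_{72}(P_N)$ for all large $N$.
\end{proof}

\end{document}
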